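# Mixing of $P$-wave charmed baryons of the $SU(3)$ flavor $\mathbf 6_F$ from QCD sum rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the chromomagnetic matrix element $V$ that mixes the two $\lambda$-mode $J^P=3/2^-$ heavy baryons of the flavor sextet. Earlier sum rule studies fitted this mixing to data. We work in heavy quark effective theory and obtain the diagonal and off-diagonal sum rules in closed form. Their three largest terms have the same spin structure, which gives $V^2=\Delta_1\Delta_2/24$, where $\Delta_1$ and $\Delta_2$ are the splittings of the $j_l=1$ and $j_l=2$ doublets. The coupling, condensates, decay constants, Borel mass and heavy quark mass all cancel in this relation. The other terms we calculate lower $|V|$ by 4%. Four masses then determine the mixing angle up to a twofold ambiguity. The $\Xi_c(2882,2923,2939,2965)$ and $\Omega_c(3000,3050,3066,3090)$ lie within 8% of the limit of strongest level repulsion, where the angle is $39^\circ$–$40^\circ$. For the four narrow $\Omega_b$ states, taken in the same order, we obtain $16^\circ$.

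## I. Introduction

The fine structure of a singly heavy baryon measures the chromomagnetic field that the light quarks produce at the heavy quark. Three groups of narrow $P$-wave sextet candidates are known (masses and widths in MeV):

- The $\Omega_c$ states at 3000.4, 3050.2, 3065.6, 3090.2 and 3119.1. The middle three have widths $0.8\pm0.2$, $3.5\pm0.4$ and $8.7\pm1.3$ [1].
- The $\Xi_c$ states at 2923.04, 2938.55 and 2964.88 [2], with evidence for a fourth at $2881.8\pm9.0$ [3].
- The $\Omega_b$ states at 6315.64, 6330.30, 6339.71 and 6349.88 [4].

Yang and Chen [5] studied the charmed states with sum rules in heavy quark effective theory (HQET), using the currents of Ref. [6]. Their description needs a large mixing of two $3/2^-$ states, with the angle tuned to $37^\circ\pm5^\circ$. They took $\Omega_c(3050,3066,3090,3119)$ to have $J^P=1/2^-,3/2^-,3/2^-,5/2^-$, which we call assignment I. The most recent analyses [7,8] give these quantum numbers to $\Omega_c(3000,3050,3066,3090)$ and to the four $\Xi_c$ states, which we call assignment II. The angle is again fitted [7].

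Several ingredients of a calculation already exist. Wang and Huang [9] derived diagonal chromomagnetic sum rules for the $j_l=1$ doublets, including the perturbative term, but did not treat $j_l=2$ or mixing. The $j_l=2$ sum rule of Ref. [8] keeps only terms containing the gluon condensate. Off-diagonal sum rules were introduced for the two $1^+$ heavy mesons in Ref. [10], and baryon mixing has been parametrized in quark models [11].

In this paper we calculate the off-diagonal element for the sextet baryons, together with both diagonal elements to the same accuracy. To our knowledge, the off-diagonal sum rule, the perturbative $j_l=2$ term and the resulting mass relation are new.

The paper is organized as follows. Section II defines the mass matrix and its sum rules. Section III gives the operator product expansion (OPE). Section IV derives the mass relation and applies it to data. Section V summarizes the results and their limits.

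## II. Mass matrix through QCD sum rules

We work in the rest frame of the heavy quark, whose spin is $\mathbf s$. The color-singlet $\lambda$-mode currents of Refs. [5,6] are components of

$$
O_{ik}=\big[D_i\,(q^TC\gamma_kq)\big]\,h_v . \tag{1}
$$

The index $i$ carries an orbital angular momentum $\mathbf L$ and the index $k$ carries the diquark spin $\mathbf S$, both equal to one. Projecting on $\mathbf j=\mathbf L+\mathbf S$ gives the multiplets $[\mathbf 6_F,j,1,\lambda]$ with $j\equiv j_l=0,1,2$. We define

$$
\ell=\mathbf L\cdot\mathbf S,\qquad \Theta=4-\ell-2\ell^2 .
$$

For $j=0,1,2$ the pair $(\ell,\Theta)$ equals $(-2,-2)$, $(-1,3)$ and $(1,1)$. Inside $j=1$ or $j=2$ one has $\mathbf L=\mathbf S=\mathbf j/2$. Between different $j$ one has $\mathbf S=-\mathbf L$.

At order $1/m_Q$ the kinetic operator shifts each doublet as a whole. Splitting and mixing both come from

$$
H_{\rm mag}=-\frac{C_{\rm mag}}{m_Q}\,g_s\,\mathbf s\cdot\mathbf B^A\,T^A_Q . \tag{2}
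$$

By the Wigner–Eckart theorem, $H_{\rm mag}$ acts as $A_j\,\mathbf s\cdot\mathbf j$ inside a doublet and as $A_{12}\,\mathbf s\cdot\mathbf L$ between the doublets.

On the two $J=3/2$ states, $\mathbf s\cdot\mathbf L$ has eigenvalues $1/2$ and $-1$ and diagonal elements $1/4$ and $-3/4$. Its off-diagonal element therefore has square $5/16$. The splittings before mixing and the mixing element are

$$
\Delta_1=\tfrac32A_1,\qquad \Delta_2=\tfrac52A_2,\qquad V^2=\tfrac5{16}A_{12}^2 . \tag{3}
$$

We consider the Euclidean correlation function

$$
C(a,b)=\langle O(a)\,H_{\rm mag}(0)\,O^\dagger(-b)\rangle,\qquad t=a+b . \tag{4}
$$

This is the doubly Borel-transformed three-point function, with Borel masses $1/a$ and $1/b$. The lowest states contribute $f_{j'}f_j\,e^{-a\bar\Lambda_{j'}-b\bar\Lambda_j}\langle j'|H_{\rm mag}|j\rangle$.

We set $a=b=1/(2T)$ and impose duality in the mean of the two energies [9,12], with a common threshold $\omega_c$. A term $T^n$ then acquires the factor $\delta_{n-1}(\omega_c/T)$, where $\delta_n(x)=1-e^{-x}\sum_{k=0}^n x^k/k!$.

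Dropping a common color and flavor factor, we write each OPE term as

$$
C=\mathcal N\,w(a,b)\;\mathbf s\cdot\mathbf K,\qquad \mathcal N=\frac{C_BC_{\rm mag}}{4\pi^4m_Q},\qquad C_B=-T_Q\cdot T_q=\tfrac23 . \tag{5}
$$

The notation $\mathbf K\to(c_1,c_2,c_{12})$ means that $\mathbf K$ equals $c_1\mathbf j$ inside $j=1$, $c_2\mathbf j$ inside $j=2$, and $c_{12}\mathbf L$ between them. Let $\Pi_1,\Pi_2,\Pi_{12}$ be the sums of $wc_1,wc_2,wc_{12}$ over all terms. The sum rules are

$$
f_j^2A_j\,e^{-\bar\Lambda_j/T}=\mathcal N\,\Pi_j,\qquad
f_1f_2A_{12}\,e^{-(\bar\Lambda_1+\bar\Lambda_2)/2T}=\mathcal N\,\Pi_{12}. \tag{6}
$$

Combining them with Eq. (3) eliminates $f_j$, $\bar\Lambda_j$ and $\mathcal N$:

$$
V^2=\eta^2\,\frac{\Delta_1\Delta_2}{24},\qquad \eta^2=\frac{2\,\Pi_{12}^2}{\Pi_1\Pi_2}. \tag{7}
$$

No two-point sum rule is needed. We set $C_{\rm mag}=1$ below.

## III. Chromomagnetic correlation functions

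We treat the perturbative term in detail and then obtain the other terms from it.

For a four-vector $x$ let $\hat x=x_4+i\boldsymbol\sigma\cdot\mathbf x$. A massless right-handed quark has the propagator $\langle q(x)q^\dagger(y)\rangle=G_R=\hat u/(2\pi^2u^4)$, with $u=x-y$. Left-handed quantities follow by reversing $\mathbf x$ and $\mathbf y$.

The diquark in Eq. (1) consists of one right-handed and one left-handed quark in a spin triplet. We place both quarks at $x=(a,\mathbf x)$ and $y=(-b,\mathbf y)$. The two derivatives select the part bilinear in $\mathbf x$ and $\mathbf y$, with $x_iy_k\to|i\rangle\langle k|=\delta_{ik}-L_kL_i$.

We abbreviate $m=\boldsymbol\sigma\cdot\mathbf s$, $d=\mathbf x\cdot\mathbf y$ and $c=\mathbf s\cdot(\mathbf x\times\mathbf y)$. In the triplet, $\boldsymbol\sigma_{1,2}\to\mathbf S$ and $(\boldsymbol\sigma_1\cdot\mathbf p)(\boldsymbol\sigma_2\cdot\mathbf q)\to\{\mathbf S\cdot\mathbf p,\mathbf S\cdot\mathbf q\}-\mathbf p\cdot\mathbf q$. The bilinears become

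$$
\begin{gathered}
d\to1,\qquad -ic\to\mathbf s\cdot\mathbf L,\qquad \{\mathbf S\cdot\mathbf x,\mathbf S\cdot\mathbf y\}\to\Theta,\\
(\mathbf S\cdot\mathbf y)(\mathbf s\cdot\mathbf x)\to\mathbf s\cdot(\mathbf S-\ell\mathbf L),\qquad
(\mathbf S\cdot\mathbf x)(\mathbf s\cdot\mathbf y)\to\mathbf s\cdot(\mathbf S-\mathbf L\ell),\\
i\{\mathbf S\cdot(\mathbf s\times\mathbf x),\mathbf S\cdot\mathbf y\}\to-(\mathbf s\cdot\mathbf L)\Theta,\qquad
i\{\mathbf S\cdot(\mathbf s\times\mathbf y),\mathbf S\cdot\mathbf x\}\to\Theta(\mathbf s\cdot\mathbf L).
\end{gathered}\tag{8}
$$

For example, the free two-point function $G_R\otimes G_L$ gives $(10-2\Theta)/(4\pi^4t^8)$. The numerator is $14,4,8$ for $j=0,1,2$.

### A. The perturbative term

In Feynman gauge, the gluon from $H_{\rm mag}$ does not contract with $A_4$ on the static line. Nor does it contract with the fields in the covariant derivatives, since $\langle B_k(0)A_i(z)\rangle\propto\epsilon_{kji}z_j$ vanishes on the time axis. It must therefore end on a light quark.

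Appendix A shows that this quark line is

$$
W_R=\frac{\kappa}{4\pi^2u^2x^2y^2}\left[\hat u\,\frac{\hat y^\dagger m\hat y}{y^2}+\frac{\hat x\,m\,\hat x^\dagger}{x^2}\,\hat u-4ic\,\frac{\hat u}{u^2}\right],\qquad \kappa=\frac{\alpha_sC_B}{\pi m_Q}. \tag{9}
$$

Put $\alpha=t/a$ and $\beta=t/b$. To bilinear order,

$$
\begin{aligned}
W_R=\frac{\kappa}{2\pi^2a^2b^2t}\Big\{&m+\frac1t\big[i\,\mathbf s\cdot(\mathbf x-\mathbf y)+\boldsymbol\sigma\cdot\big(\mathbf s\times(\alpha\mathbf x+\beta\mathbf y)\big)\big]\\
&+\frac1{t^2}\big[-ic\,(2+\alpha+\beta)+(2-\alpha-\beta)\,md\\
&\qquad+\alpha(\boldsymbol\sigma\cdot\mathbf x)(\mathbf s\cdot\mathbf y)+\beta(\boldsymbol\sigma\cdot\mathbf y)(\mathbf s\cdot\mathbf x)\big]\Big\},\\
G_L=\frac1{2\pi^2t^3}\Big\{&1-\frac it\,\boldsymbol\sigma\cdot(\mathbf x-\mathbf y)+\frac{4d}{t^2}\Big\}.
\end{aligned}\tag{10}
$$

The diagrams $W_R\otimes G_L$ and $G_R\otimes W_L$ are equal in the triplet. Both derivatives may act on $W$, both on $G$, or one on each. By Eq. (8) these three cases give

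$$
\begin{aligned}
\mathbf K_a&=2(2+\alpha+\beta)\mathbf L+4\mathbf S-2\alpha\mathbf L\ell-2\beta\ell\mathbf L,\\
\mathbf K_b&=8\mathbf S,\\
\mathbf K_c(\alpha,\beta)&=-4\mathbf S+2\{\ell,\mathbf L\}+2(\alpha+\beta)\mathbf L-2\alpha\mathbf L\Theta-2\beta\Theta\mathbf L .
\end{aligned}\tag{11}
$$

The weight is $w_P=\alpha_s/(\pi a^2b^2t^6)$, and the sum is

$$
\mathbf K=4\mathbf L+8\mathbf S+2\{\ell,\mathbf L\}+2\alpha\,\mathbf L(2-\ell-\Theta)+2\beta\,(2-\ell-\Theta)\mathbf L . \tag{12}
$$

The factor $2-\ell-\Theta$ vanishes for both $j=1$ and $j=2$. Hence, for all $a$ and $b$,

$$
\mathbf K\to(4,\,8,\,-4). \tag{13}
$$

### B. The gluon condensate

We use $\langle g_s^2B_i^AB_k^B\rangle=\delta^{AB}\delta_{ik}\langle g_s^2GG\rangle/96$ and $\langle BE\rangle=0$. Averaging with $H_{\rm mag}$ puts the light quark in a constant magnetic field $C_B\langle g_s^2GG\rangle\,\mathbf s/(96m_Q)$. The fixed-point-gauge propagator [13], including its phase, gives

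$$
W_R=\frac{C_B\langle g_s^2GG\rangle}{96\,m_Q}\,\frac1{16\pi^2u^2}\left[\hat um+m\hat u-4ic\,\frac{\hat u}{u^2}\right]. \tag{14}
$$

The bracket has the expansion (10) with $\alpha=\beta=0$. So Eq. (13) holds again, with $w_G=\langle g_s^2GG\rangle/(384\,t^6)$.

### C. Condensates on both quark lines

Let $\chi=-\langle\bar qq\rangle/12$ and $\langle g_s\bar q\sigma Gq\rangle=M_0^2\langle\bar qq\rangle$. We use vacuum factorization.

With a soft gluon at the vertex, the two derivatives raise the dimension of these terms to ten. With a hard gluon, one hard quark line joins the gluon to one of the currents, say the one at $x$. All dependence on $\mathbf y$ then lies in the condensates. The $\alpha_s\langle\bar qq\rangle^2$ term is independent of $\mathbf y$, so the derivative removes it.

The first surviving term has dimension eight. For $y=(0,\mathbf y)$, the part of the nonlocal condensate $\langle q_R(z)q_L^\dagger(y)\rangle$ linear in $\mathbf y$ is

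$$
\chi\,\frac{M_0^2}{24}\,\big(4\,z\cdot y-\hat z\hat y^\dagger\big). \tag{15}
$$

Its scalar part is fixed by $\langle\bar qD^2q\rangle=M_0^2\langle\bar qq\rangle/2$, and the rest by the Dirac equation. Moving the source to time $-b$ adds only a constant multiple of $i\boldsymbol\sigma\cdot\mathbf y$.

Now take a free propagator with a distant source. As $b\to\infty$, the quantity $2\pi^2b^3G_R\,(1+i\boldsymbol\sigma\cdot\mathbf y/b)$ tends to one, and its part linear in $\mathbf y$ tends to $(4z\cdot y-\hat z\hat y^\dagger)/b^2$. This is the function in Eq. (15).

The extra $\boldsymbol\sigma\cdot\mathbf y$ terms have opposite signs on the two lines, so they act on the source as $(\boldsymbol\sigma_1-\boldsymbol\sigma_2)\cdot\mathbf y$. This operator picks out the trace $O_{ii}$ and annihilates the $j=1,2$ components.

For these components the dimension-eight term is therefore the $b\to\infty$ limit of the perturbative term multiplied by $(2\pi^2b^3\chi)^2\,b^2M_0^2/24$. Adding the mirror diagram, we obtain Eq. (13) a third time, with

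$$
w_8=\frac{\pi^3\alpha_sM_0^2\langle\bar qq\rangle^2}{864}\left(\frac1{a^2}+\frac1{b^2}\right). \tag{16}
$$

### D. Dimension-six terms with a soft gluon

The vertex gluon can also join a soft quark line. The chirality-flipping part of that line is $\chi_5m$, with $\chi_5=-C_B\langle g_s\bar q\sigma Gq\rangle/(192m_Q)$.

The chirality-conserving part is linear in $x$ and $y$. Lorentz covariance, time reflection and the Dirac equation restrict it to

$$
W_R=\lambda\,(m\hat x-\hat ym)-\tfrac14m_q\chi_5\,(\hat um+m\hat u). \tag{17}
$$

To find $\lambda$, put the quark fields at the origin and the vertex at $\mathbf z$. Let $J_i^A=\bar q\gamma^iT^Aq$. Factorization gives $\langle\mathbf J^A\cdot\mathbf J^A\rangle=\langle\bar qq\rangle^2/3$. By covariance, the magnetic field supplies two thirds of the gluon equation of motion, so

$$
\langle J_i^A(0)\,g_sB_k^A(\mathbf z)\rangle=\tfrac1{27}\,g_s^2\langle\bar qq\rangle^2\,\epsilon_{ilk}z_l .
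$$

The Dirac trace of the quark line with $\gamma^0\gamma^i$ equals $-C_B\langle J_i^A\,g_s\mathbf s\cdot\mathbf B^A\rangle/(4m_Q)$. From Eq. (17) the same trace is $8\lambda(\mathbf s\times\mathbf z)_i$. Hence $\lambda=C_Bg_s^2\langle\bar qq\rangle^2/(864m_Q)$.

The $\lambda$ term has the constant and linear parts of Eq. (10) with $\alpha=\beta=-1$, and no bilinear part. It gives

$$
w_4=\frac{\pi^3\alpha_s\langle\bar qq\rangle^2}{108\,t^4},\qquad \mathbf K_b+\mathbf K_c(-1,-1)\to(4,4,0). \tag{18}
$$

For $\Omega_Q$, the second term of Eq. (17) gives $-\mathbf K_b-\mathbf K_c(0,0)$. The product of $\chi_5m$ with the mass term $m_s/(4\pi^2u^2)$ of the other line gives $4\mathbf S$, with the same weight. Together they yield

$$
w_s=-\frac{\pi^2m_s\langle g_s\bar s\sigma Gs\rangle}{192\,t^4},\qquad -2\{\ell,\mathbf L\}\to(2,-2,0). \tag{19}
$$

### E. Checks

- **Current conservation.** The $j=0$ current is the time derivative of a current without derivatives. Conformal symmetry then requires its transition to $j=1$ to be proportional to $\partial_b[1/(t^5a^3b)]\propto(1+6b/a)/(t^6a^2b^2)$. Equation (12) gives $12\alpha-10=2(1+6b/a)$.
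- **Diagonal perturbative terms.** Before continuum subtraction we find $2m_QA_1=\frac{64}{3}\frac{\alpha_s}{\pi}T^2$. The $\rho$-mode doublet follows by setting $\mathbf S=\ell=\Theta=0$ and gives twice this value. Both agree with Eqs. (9) and (11) of Ref. [9].
- **Gluon condensate.** We find $A_2=\langle g_s^2GG\rangle/(576\,m_QT^2)$, in agreement with Eqs. (27), (39) and (40) of Ref. [8]. The $j=1$ gluon-condensate terms printed in Ref. [9] have the opposite sign to ours, and the $\lambda$-mode one also differs in size.

## IV. Mixing between $[\mathbf 6_F,1,1,\lambda]$ and $[\mathbf 6_F,2,1,\lambda]$

Collecting the terms, with $w=w_P+w_G+w_8$, we have

$$
\Pi_1=4w+4w_4+2w_s,\qquad \Pi_2=8w+4w_4-2w_s,\qquad \Pi_{12}=-4w . \tag{20}
$$

After continuum subtraction the weights are

$$
\begin{gathered}
w_P=\frac{16\alpha_s}{\pi}T^{10}\delta_9,\qquad
w_G=\frac{\langle g_s^2GG\rangle}{384}T^6\delta_5,\qquad
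w_8=\frac{\pi^3\alpha_sM_0^2\langle\bar qq\rangle^2}{108}T^2\delta_1,\\
w_4=\frac{\pi^3\alpha_s\langle\bar qq\rangle^2}{108}T^4\delta_3,\qquad
w_s=-\frac{\pi^2m_s\langle g_s\bar s\sigma Gs\rangle}{192}T^4\delta_3 .
\end{gathered}\tag{21}
$$

If only $w$ is kept, Eq. (7) gives $\eta=1$, whatever the values of $w_P$, $w_G$ and $w_8$:

$$
\boxed{\,V^2=\frac{\Delta_1\Delta_2}{24}\,}\tag{22}
$$

To evaluate the corrections we use the condensates of Ref. [5]: $\langle\bar qq\rangle=-(0.24~{\rm GeV})^3$, $\langle\bar ss\rangle=0.8\langle\bar qq\rangle$, $M_0^2=0.8~{\rm GeV}^2$ and $\langle g_s^2GG\rangle=0.48~{\rm GeV}^4$. We take $\alpha_s=0.47$ and $m_s=0.128$ GeV at the scale 1 GeV. Table I uses two points typical of the working regions of Refs. [5,8].

**Table I.** OPE weights in units of $w_P$.

| Baryon | $(\omega_c,T)$ in GeV | $w_G$ | $w_8$ | $w_4$ | $w_s$ | $\eta$ |
|---|---|---|---|---|---|---|
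| $\Sigma_Q$ | (1.80, 0.30) | 0.43 | 1.54 | 0.15 | 0 | 0.96 |
| $\Sigma_Q$ | (1.75, 0.35) | 0.42 | 1.16 | 0.14 | 0 | 0.96 |
| $\Omega_Q$ | (1.80, 0.30) | 0.43 | 0.98 | 0.10 | 0.34 | 0.96 |
| $\Omega_Q$ | (1.75, 0.35) | 0.42 | 0.74 | 0.09 | 0.31 | 0.96 |

We adopt $\eta=0.96$, also for $\Xi_Q'$. Dropping $w_8$ altogether would give $0.93$.

Let $M_1<M_2<M_3<M_4$ be the masses of the $1/2^-,3/2^-,3/2^-,5/2^-$ states, and let $M_{ik}=M_i-M_k$. Write the lower $3/2^-$ state as $\cos\theta\,|j=1\rangle+\sin\theta\,|j=2\rangle$, with phases chosen so that $0\le\theta\le90^\circ$. Then

$$
|V|=M_{32}\sin\theta\cos\theta,\qquad
\Delta_1=M_{21}+M_{32}\sin^2\theta,\qquad
\Delta_2=M_{43}+M_{32}\sin^2\theta . \tag{23}
$$

With $\tau=\tan^2\theta$, Eq. (7) becomes a quadratic equation for the angle:

$$
24\,M_{32}^2\,\tau=\eta^2\,(M_{21}+M_{31}\tau)(M_{43}+M_{42}\tau). \tag{24}
$$

Dividing by $\tau$ and minimizing the right-hand side shows that a solution exists exactly when

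$$
\eta\le\eta_{\max}=\frac{\sqrt{24}\,M_{32}}{\sqrt{M_{21}M_{42}}+\sqrt{M_{31}M_{43}}} . \tag{25}
$$

This is a lower bound on the separation of the two $3/2^-$ states. At equality the two roots merge, and $\tan^4\theta=M_{21}M_{43}/(M_{31}M_{42})$.

**Table II.** The smaller root of Eq. (24). The last two columns show the sensitivity to $\eta$. An asterisk means that $0.96$ exceeds $\eta_{\max}$, and the angle at $\eta_{\max}$ is given.

| States | $\eta_{\max}$ | $\eta=0.96$ | $\eta=0.85$ | $\eta=0.75$ |
|---|---|---|---|---|
| $\Xi_c$, assignment II | $0.95^{+0.10}_{-0.08}$ | $39^{\circ\,*}$ | $27^\circ$ | $22^\circ$ |
| $\Omega_c$, assignment II | 0.89 | $40^{\circ\,*}$ | $31^\circ$ | $24^\circ$ |
| $\Omega_c$, assignment I | 1.92 | $10^\circ$ | $9^\circ$ | $8^\circ$ |
| $\Omega_b$, same order | 1.41 | $16^\circ$ | $14^\circ$ | $12^\circ$ |

Both charmed systems in assignment II sit at the bound, to within 8%. Holding $M_1$, $M_4$ and $M_2+M_3$ fixed, the smallest $M_{32}$ allowed by $\eta=0.96$ is 15.7 MeV for $\Xi_c$ and 16.5 MeV for $\Omega_c$. The measured values are 15.5 and 15.4 MeV.

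The $\Omega_c$ widths give an independent test. In the heavy quark limit, only the $j=2$ component of a $3/2^-$ state decays to $\Xi_c\bar K$, and it does so in a $D$ wave. Hence $\Gamma_2/\Gamma_3=\tau\,(p_2/p_3)^5$. The kaon momenta are 273, 298 and 335 MeV for $\Omega_c(3050)$, $\Omega_c(3066)$ and $\Omega_c(3090)$. Inserting the resulting $\tau$ into Eq. (24) measures $\eta$:

$$
\begin{aligned}
\text{assignment II:}&\quad\theta=31^\circ\pm4^\circ,\quad \eta=0.85\pm0.05,\\
\text{assignment I:}&\quad\theta=40^\circ\pm3^\circ,\quad \eta=1.87\pm0.04 .
\end{aligned}\tag{26}
$$

The errors are experimental only. Assignment II is within 12% of the calculated $\eta$ and selects the smaller root. Assignment I misses by a factor of two.

We have neglected mixing with the broad $j=0$ state. By Eq. (12), the perturbative and gluon-condensate coefficients of that element are $14$ and $-10$. They partly cancel, so we quote no value for it.

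The effect of this mixing can instead be bounded from data. Let the broad state have mass $E_0$ and width $\Gamma_0$. Solving the two-level problem gives a shift of $M_1$ equal to $\Gamma_{\rm ind}(M_1-E_0)/(\Gamma_0-\Gamma_{\rm ind})$, where $\Gamma_{\rm ind}$ is the width induced in the narrow state. For $\Omega_c(3000)$, $\Gamma_{\rm ind}$ cannot exceed the total width of 4.5 MeV [1]. If $|M_1-E_0|\lesssim\Gamma_0$, as found in Ref. [5], $\eta_{\max}$ changes by at most about 4%.

## V. Summary and Discussions

We have calculated the chromomagnetic sum rules that split and mix the two $\lambda$-mode sextet doublets. The main result is Eq. (22), with the correction $\eta=0.96$. It replaces the fitted angle of Refs. [5,7] by a relation with no adjustable parameter. It has the following consequences:

- In assignment II, the masses alone require strong mixing. At the bound the angle is $39^\circ$–$40^\circ$, consistent with the fitted $37^\circ\pm5^\circ$. It is still $22^\circ$–$24^\circ$ if $\eta$ is as low as 0.75.
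- In assignment I, the masses give $\theta=10^\circ$ or $68^\circ$. The value $37^\circ$ used in Ref. [5] would need $\eta=1.9$.
- If the four $\Omega_b$ states have the order $1/2^-,3/2^-,3/2^-,5/2^-$, which differs from the choice of Ref. [8], the smaller root is $16^\circ$. Then $|V|=2.5$ MeV, against 7.6 MeV for $\Omega_c$. The ratio 3.0 is close to the ratio 3.3 of the $\Sigma_c^*-\Sigma_c$ and $\Sigma_b^*-\Sigma_b$ splittings [14].

The OPE coefficients are derived in closed form, but their application to hadrons has the usual limits of the method:

- **Truncation.** We omit radiative corrections, terms of order $\alpha_sm_s$ and $m_s^2$, the triple-gluon condensate, and all terms of dimension eight or higher except $w_8$. The large size of $w_8$ shows that the series converges slowly. We therefore quote neither absolute splittings nor a theoretical error on $\eta$.
- **Choice of currents.** We assume, as Refs. [5–8] do, that each current in Eq. (1) is dominated by one multiplet, and we neglect $\rho$–$\lambda$ mixing. The common spin structure is specific to these currents. Inserting $\gamma\cdot v$ in the diquark reverses the sign of $\mathbf K_c$ and gives $(28,8,4)$ for the perturbative term and $(12,8,-12)$ for the gluon condensate. We have not shown that the two sets of currents lead to the same mixing.
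- **A remaining discrepancy.** The ratio $\Delta_1/\Delta_2$ depends on the decay constants, unlike $\eta$. With their lowest-order ratio it is 0.6–0.7, as in Ref. [8]. Assignment II requires 1.5–1.8, whereas assignment I gives about 0.55. The preference for assignment II thus rests on $\eta$ alone.

Spin measurements of the four $\Omega_c$ states, or a measurement of the ratio of the $\Omega_b(6330)$ and $\Omega_b(6340)$ widths, would test Eq. (22) directly.

## Appendix A: The quark line in the field of the vertex

Let $D(z)=1/(4\pi^2z^2)$, $G=G_R$ and $\bar G(z)=\hat z^\dagger/(2\pi^2z^4)$. Write $\hat x=x_\mu\sigma_\mu$, so that $G=-\hat\partial D$ and $\hat\partial^\dagger G=\delta^4$.

The vertex creates the dipole potential $\nabla D\times\mathbf s=\mathbf s\times\mathbf z/(2\pi^2z^4)$, whose contraction with $\boldsymbol\sigma$ is $(m\bar G-\bar Gm)/2$. Including the couplings and the color factor,

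$$
\begin{gathered}
W_R=2\pi^2\kappa\,(I_2-I_1),\\
I_1=\int d^4z\,G(x-z)\,\bar G(z)\,m\,G(z-y),\qquad
I_2=\int d^4z\,G(x-z)\,m\,\bar G(z)\,G(z-y).
\end{gathered}\tag{A1}
$$

We use the star–triangle relation [15]

$$
Y\equiv\int d^4z\,G(x-z)\,\bar G(z)\,D(z-y)=\frac{\hat u\,\hat y^\dagger}{16\pi^4u^2x^2y^2}. \tag{A2}
$$

It can be checked directly. Both sides vanish at large $x$, and $\hat\partial_x^\dagger$ turns both into $\bar G(x)D(x-y)$.

Since $G(z-y)=\hat\partial_yD(z-y)$, we have $I_1=(\partial Y/\partial y_\mu)\,m\,\sigma_\mu$. The identities $\sigma_\mu^\dagger m\sigma_\mu=0$ and $\hat u\hat y^\dagger m={\rm tr}(\hat x\hat y^\dagger m)+m\hat y\hat u^\dagger$ then give

$$
I_1=\frac{\hat u}{8\pi^4u^2x^2y^2}\left[\frac{{\rm tr}(\hat x\hat y^\dagger m)}{u^2}-\frac{\hat y^\dagger m\hat y}{y^2}\right]. \tag{A3}
$$

Hermitian conjugation combined with time reflection gives

$$
I_2=-\left[\frac{{\rm tr}(m\hat x^\dagger\hat y)}{u^2}-\frac{\hat xm\hat x^\dagger}{x^2}\right]\frac{\hat u}{8\pi^4u^2x^2y^2}. \tag{A4}
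$$

The two traces add up to $4ic$, which proves Eq. (9). Related closed forms are known for quarks in an instanton field [16].
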